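\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\RCV}{RCV}
\DeclareMathOperator{\GCV}{GCV}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\widehat f}
\newcommand{\hl}{\widehat\lambda}

\title{Redescending thin-plate splines and a sharp threshold\\ for robust cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two open problems on robust thin-plate splines are addressed: the behaviour of the estimator when the loss is not convex, and the validity of the robust cross-validation criterion used to tune it. Global minimizers are shown to attain the optimal rate, with an exact first-order risk, for losses that may be bounded, non-convex and non-smooth, without moment conditions on the errors. The criterion is shown to estimate the squared bias plus $\Gamma$ times the variance, for an explicit constant $\Gamma$. If $\Gamma>0$, the selected estimator attains the optimal rate. If $\Gamma<0$, the smallest available penalty is selected and the error may decay only logarithmically. The second case occurs in every dimension for the least absolute deviations spline under Gaussian errors. A modified criterion, which still needs only one fit per penalty, is asymptotically optimal.
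\end{abstract}

\section{Introduction}

Suppose that we observe
\[
Y_i=f_0(x_i)+\eps_i,\qquad (i=1,\ldots,n),
\]
at sites $x_i\in\R^d$. The function $f_0$ belongs to the space $\mathcal H^m$ of functions on $\R^d$ for which
\[
I_m^2(f)=\int_{\R^d}|\nabla^m f|^2,\qquad |\nabla^m f|^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}(\partial^\alpha f)^2,
\]
is finite. We assume $2m>d$ throughout and write $\gamma=d/(2m)\in(0,1)$. An M-type thin-plate spline minimizes
\[
L_\lambda(f)=\frac1n\sum_{i=1}^n\rho(Y_i-f(x_i))+\lambda I_m^2(f)
\]
over $\mathcal H^m$. Kalogridis (2022) proved that, for convex Lipschitz $\rho$ and $\lambda$ of order
\[
\lambda_n^*=n^{-2m/(2m+d)},
\]
its squared error is $O_P(\lambda_n^*)$, the optimal rate of Stone (1982). That paper left two questions open. What happens for redescending losses, which can discard gross outliers but make $L_\lambda$ non-convex? And does the robust cross-validation criterion, by which $\lambda$ is chosen in practice, deliver the optimal rate?

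Convexity is central to the existing theory. Cox (1983) and Oh et al.\ (2007) linearized splines based on smooth losses by means of pseudo-data. Van de Geer (2002) and Kalogridis (2020) obtained rates for non-smooth convex losses. Recently Kalogridis (2026) and Kalogridis et al.\ (2026) proved that minimizers exist for non-convex losses, but their rates again require convexity. Non-convex losses have also been considered for low-rank splines (Kalogridis and Van Aelst, 2020).

Cross-validation is well understood for linear smoothers (Li, 1986), and exact leave-one-out criteria for kernel M-smoothers were studied by Leung (2005). Robust splines, however, are commonly tuned with a shortcut, which treats the last step of iteratively reweighted least squares (IRLS) as a linear smoother (Cunningham et al., 1991; Maronna, 2011; Kalogridis, 2022; Kalogridis and Nagy, 2023). Kalogridis (2020) conjectured that a criterion of this type yields the optimal rate, while Yuan (2006) reported poor behaviour of a related approximation for quantile splines. We know of no asymptotic analysis of the shortcut for splines.

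This paper takes up both questions. Theorem~\ref{thm:1} linearizes all global minimizers, uniformly over penalties corresponding to $o(n/\log n)$ degrees of freedom. Convexity is replaced by locality: a region on which the fit leaves $f_0$ costs an amount proportional to the number of its observations, whereas ignoring those observations gains only a vanishing fraction of that amount. Theorem~\ref{thm:2} then gives the exact first-order behaviour of the criterion. The answer to the second question turns out to depend on the sign of one explicit constant, and it is negative in standard examples. Theorem~\ref{thm:3} provides a remedy.

\section{Main results: linearization without convexity}

Let $Q_n$ be the empirical measure of the sites, $\|\cdot\|_n$ the norm of $\mathcal L^2(Q_n)$ and $\eps$ a generic error. We work under the following conditions.

\begin{enumerate}
\item[A1.] The loss $\rho\ge0$ is Lipschitz, with a derivative $\psi$ that exists and is continuous outside a finite set. As $|x|\to\infty$, either $\rho(x)\to\sup\rho<\infty$, or $\rho(x)\to\infty$ and $\omega(|x|)=O(\rho(x))$, where $\omega(t)=\sup_{|y-y'|\le t}|\rho(y)-\rho(y')|$.
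\item[A2.] The errors are i.i.d.\ with a continuous distribution function, and $\E\psi^2(\eps)>0$. The function $M(t)=\E\{\rho(\eps-t)-\rho(\eps)\}$ satisfies $M(t)=at^2/2+o(t^2)$ as $t\to0$ for some $a>0$, and $\inf_{|t|\ge\delta}M(t)>0$ for every $\delta>0$.
\item[A3.] The sites are distinct and lie in a bounded open set $\mathcal O$ satisfying the cone condition. There is a probability measure $P$ on $\mathcal O$, whose density $p$ is continuous and positive on $\overline{\mathcal O}$, with the following property. Whenever $nt_n^d/\log n\to\infty$, we have $Q_n(A)-P(A)=o(|A|)$ uniformly over dyadic cubes $A$ of side at least $t_n$.
\end{enumerate}

A1 covers the absolute, quantile, Huber and logistic losses, the Student log-likelihoods, the Tukey and Hampel losses and the truncated square. A2 identifies $f_0$ and implies $\E\psi(\eps)=0$. It requires neither moments nor symmetry. A3 holds for regular grids in Lipschitz domains. By Bernstein's inequality it also holds almost surely for i.i.d.\ sites, on which we then condition.

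The penalty ranges over an interval
\begin{equation}\label{eq:range}
\Lambda_n=[\lambda_n^-,\lambda_n^+],\qquad \lambda_n^+\to0,\qquad n(\lambda_n^-)^\gamma/\log n\to\infty .
\end{equation}
Put $z_i=\psi(\eps_i)/a$ and $\sigma^2=\E z_i^2$. Let $f_\lambda^\circ$ be the least squares spline that minimizes
\begin{equation}\label{eq:ls}
\sum_{i=1}^n\{f_0(x_i)+z_i-f(x_i)\}^2+\frac{2n\lambda}{a}I_m^2(f),
\end{equation}
and let $S=S_\lambda$ be its smoother matrix. Its risk $R=R(\lambda)=\E\|f^\circ_\lambda-f_0\|_n^2$ is the sum of a squared bias $R_b(\lambda)=O(\lambda)$ and a variance $R_v(\lambda)=\sigma^2\tr S^2/n$. Lemma~\ref{lem:lev} in the appendix shows that, uniformly on $\Lambda_n$,
\begin{equation}\label{eq:weyl}
\tr S\sim\kappa_0\Big(\frac a{2\lambda}\Big)^{\gamma}\int_{\mathcal O}p^\gamma,\qquad
\tr S^2\sim(1-\gamma)\tr S,\qquad
\kappa_0=\frac1{(2\pi)^d}\int_{\R^d}\frac{dy}{1+|y|^{2m}} .
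\end{equation}
Thus \eqref{eq:range} permits any number of degrees of freedom that diverges and is $o(n/\log n)$.

Call $\hf_\lambda$ \emph{admissible} if $L_\lambda(\hf_\lambda)\le L_\lambda(f^\circ_\lambda)$. Every global minimizer is admissible. All statements below hold uniformly over admissible $\hf_\lambda$, in outer probability where necessary.

\begin{theorem}\label{thm:1}
Assume A1--A3. With probability tending to one, $L_\lambda$ has a global minimizer for every $\lambda\in\Lambda_n$. For admissible $\hf_\lambda$ there are index sets $B_\lambda$ such that, uniformly on $\Lambda_n$,
\begin{equation}\label{eq:lin}
\frac{|B_\lambda|}{n}+\frac1n\sum_{i\notin B_\lambda}\{\hf_\lambda(x_i)-f^\circ_\lambda(x_i)\}^2+\lambda I_m^2(\hf_\lambda-f^\circ_\lambda)=o_P(R(\lambda)),
\end{equation}
and $\|\hf_\lambda-f_0\|_n^2\ge\{1-o_P(1)\}R(\lambda)$. For $\lambda\in\Lambda_n$ with $\lambda\ge n^{-m/d}$, the sets $B_\lambda$ are all empty with probability tending to one, and uniformly
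\[
\|\hf_\lambda-f_0\|_n^2=\{1+o_P(1)\}R(\lambda).
\]
\end{theorem}

Since $2m>d$, the penalty $\lambda_n^*$ is of larger order than $n^{-m/d}$. Redescending splines therefore attain the optimal rate with no additional smoothness.

\begin{cor}\label{cor:1}
Assume A1--A3 and let $\lambda$ be possibly random, with $\lambda/\lambda_n^*$ and $\lambda_n^*/\lambda$ bounded in probability. Then $\|\hf_\lambda-f_0\|_n^2$ and $\int_{\mathcal O}(\hf_\lambda-f_0)^2$ are $O_P(n^{-2m/(2m+d)})$, and $I_m(\hf_\lambda)=O_P(1)$.
\end{cor}

\section{Computation and smoothing parameter selection}

When $\psi$ is Lipschitz, a convex program suffices to find the estimator. The principle of minimizing near a consistent pilot is familiar from parametric problems; see, e.g., Loh (2017).

\begin{prop}\label{prop:1}
Assume A1--A3, and let $\psi$ be Lipschitz with $\psi'$ continuous outside a finite set. Let $\check f$ satisfy $\max_i|\check f(x_i)-f_0(x_i)|=o_P(1)$. For every sufficiently small fixed $\delta>0$, the following holds with probability tending to one, for all $\lambda\in\Lambda_n$. The objective $L_\lambda$ is strictly convex on $\{f:\max_i|f(x_i)-\check f(x_i)|\le\delta\}$, and its minimizer on this set is admissible. If $\lambda\ge n^{-m/d}$, this minimizer is the unique global minimizer.
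\end{prop}

The least absolute deviations (LAD) spline with penalty $\lambda_n^*$ is such a pilot if the errors have median zero and a continuous positive density near zero.

We turn to the choice of $\lambda$. Put $r_i=Y_i-\hf_\lambda(x_i)$, $w(x)=\psi(x)/x$ and $W_i=w(r_i)$. The last IRLS step minimizes $\sum_iW_i(Y_i-f(x_i))^2+2n\lambda I_m^2(f)$. If $H$ is its hat matrix, the approximate leave-one-out residuals are $r_{-i}=r_i/(1-H_{ii})$. The Sherman--Morrison formula gives $H_{ii}=W_ik_i/(1+W_ik_i)$, and hence
\begin{equation}\label{eq:loo}
r_{-i}=r_i+k_i\psi(r_i),\qquad
k_i=\sup\Big\{f(x_i)^2:\sum_{j\ne i}W_jf(x_j)^2+2n\lambda I_m^2(f)\le1\Big\}.
\end{equation}
We take \eqref{eq:loo} as the definition, since it also makes sense for infinite weights. Where $\psi(r_i)$ is undefined, any value bounded by $\sup|\psi|$ may be used.

The criterion is $\RCV(\lambda)=\tau^2(r_{-1},\ldots,r_{-n})$, with $\tau$ the $\tau$-scale of Yohai and Zamar (1988). Let $\rho_j(x)=1-(1-x^2/c_j^2)_+^3$, $j=1,2$, with arbitrary $c_j>0$. Then
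\[
\tau^2(r)=\frac{s(r)^2}{n}\sum_i\rho_2\Big(\frac{r_i}{s(r)}\Big),\qquad\text{where}\qquad\frac1n\sum_i\rho_1\Big(\frac{r_i}{s(r)}\Big)=\frac12 .
\]
A variant based on the median absolute deviation is considered in Proposition~\ref{prop:2}. Let $s_0$ solve $\E\rho_1(\eps/s_0)=1/2$, put $g_j(x)=\rho_j(x/s_0)$, and define
\[
\chi=g_2+\frac{\E\{2g_2(\eps)-\eps g_2'(\eps)\}}{\E\{\eps g_1'(\eps)\}}\,g_1 .
\]
The coefficient of $g_1$ is non-negative, because $\rho_2$ is a concave function of $x^2$. We need two more conditions.

\begin{enumerate}
\item[A4.] $w\ge0$, and either $w$ is bounded or $\bar w:=\E w(\eps)$ is infinite.
\item[A5.] $\E g_1'(\eps)=\E g_2'(\eps)=0$ and $b:=\E\chi''(\eps)>0$.
\end{enumerate}
A5 holds for every symmetric, strictly unimodal error density. Define
\begin{equation}\label{eq:Gamma}
\Gamma=1-\frac{2q(1-\theta)}{1-\gamma},\qquad
\theta=\Big(\frac a{\bar w}\Big)^{1-\gamma},\qquad
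q=\frac{a\,\E\{\chi'(\eps)\psi(\eps)\}}{b\,\E\psi^2(\eps)} .
\end{equation}

\begin{theorem}\label{thm:2}
Assume A1--A5. Uniformly on $\Lambda_n$,
\[
\RCV(\lambda)=\tau^2(\eps_1,\ldots,\eps_n)+\frac{s_0^2b}{2}\big\{R_b(\lambda)+\Gamma R_v(\lambda)+o_P(R(\lambda))\big\}.
\]
\end{theorem}

The constant $\theta$ explains the result. The response of the fit to an observation is governed by the curvature $a$, but IRLS uses the mean weight $\bar w$, which is usually larger. The shortcut therefore removes only a fraction $\theta$ of the optimism of the residuals. What remains is of the same order as the variance and can outweigh it.

From now on $\lambda_n^*\in\Lambda_n$ and $\lambda_n^-=o(\lambda_n^*)$. A minimizer of a criterion means any point of $\Lambda_n$ at which it is within $1/n$ of its infimum.

\begin{cor}\label{cor:2}
Assume A1--A5 and let $\hl$ minimize $\RCV$.
\begin{enumerate}
\item[(i)] If $\Gamma>0$, then
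\[
\|\hf_{\hl}-f_0\|_n^2\le\{\max(\Gamma,\Gamma^{-1})+o_P(1)\}\inf_{\lambda\in\Lambda_n}\|\hf_\lambda-f_0\|_n^2,
\]
and the conclusions of Corollary~\ref{cor:1} hold for $\hf_{\hl}$.
\item[(ii)] If $\Gamma<0$, then $\hl/\lambda_n^-\to1$ in probability and $\|\hf_{\hl}-f_0\|_n^2\ge\{1-o_P(1)\}R_v(\lambda_n^-)$.
\end{enumerate}
\end{cor}

In case (ii), a search that extends to $n/\log^2n$ degrees of freedom gives a squared error of order at least $1/\log^2n$. Enlarging the search further does not help: a minimizer over any larger set lies outside $[2\lambda_n^-,\lambda_n^+]$ with probability tending to one.

The remedy is to compute $k_i$ with the right curvature. This idea underlies the criteria of Cantoni and Ronchetti (2001) and, for smooth losses, the approximate leave-one-out formulas of Rahnama Rad and Maleki (2020). The next theorem proves its optimality in the present setting, including non-convex and non-smooth losses.

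\begin{theorem}\label{thm:3}
Assume A1--A3 and A5, and let $\widehat a\to a$ in probability. Replace every $W_j$ in \eqref{eq:loo} by $\widehat a$, and let $\hl$ minimize the resulting criterion. Then
\[
\frac{\|\hf_{\hl}-f_0\|_n^2}{\inf_{\lambda\in\Lambda_n}\|\hf_\lambda-f_0\|_n^2}\to1
\]
in probability, and the conclusions of Corollary~\ref{cor:1} hold for $\hf_{\hl}$.
\end{theorem}

One may take $\widehat a=(n\delta^2)^{-1}\sum_i\{\rho(r_i+\delta)+\rho(r_i-\delta)-2\rho(r_i)\}$, with $\delta=1/\log n$ and the residuals of the fit with penalty $\lambda_n^*$. By Corollary~\ref{cor:1} and the Lipschitz property, this equals $\{M(\delta)+M(-\delta)\}/\delta^2+o_P(1)=a+o_P(1)$.

\section{Examples}

\emph{LAD with Gaussian errors.} Here $\bar w=\infty$, so $\theta=0$. By scale invariance we may take unit variance. Then $a=\E|\eps|=(2/\pi)^{1/2}$ and $b=\E\{\eps\chi'(\eps)\}$. As $\chi'(x)/x$ is non-increasing in $|x|$, Chebyshev's association inequality gives $\E|\chi'(\eps)|/\E\{\eps\chi'(\eps)\}\ge\E|\eps|/\E\eps^2$. Hence $q\ge2/\pi$ and
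\[
\Gamma\le1-\frac{4}{\pi(1-\gamma)}<0 .
\]
Robust cross-validation fails for every $m$, $d$, $c_1$ and $c_2$.

\emph{Huber loss with Gaussian errors.} Keep the Huber constant fixed. As the error variance tends to zero, $\theta\to1$ and $\Gamma\to1$. As it tends to infinity, $\bar w/a\to\infty$ and $\Gamma$ tends to its negative LAD value. Without standardization, a change of units can thus turn success into failure.

\emph{Likelihood losses.} If $\rho$ is the negative log-density of the errors, integration by parts gives $q=1$ for any $c_1,c_2$. So $\Gamma$ has the sign of $2\theta-1-\gamma$. For Student errors with $\alpha$ degrees of freedom, $a=(\alpha+1)/(\alpha+3)$, and $\E\{\eps\psi(\eps)\}=1$ yields $\bar w=1$. For the classical spline with $m=d=2$, the criterion therefore succeeds if $\alpha>11/7$ and fails if $\alpha<11/7$. For Cauchy errors it fails for all $m$ and $d$, since $2^\gamma<1+\gamma$.

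Two related criteria also fail. The first is the variant of the $\tau$-scale due to Maronna and Zamar (2002), to which the tuning constants in Kalogridis (2022) refer. Let $\widetilde r$ and $\widetilde s$ be the median and the median absolute deviation of the $r_i$. Let $\mu$ be their mean with weights $\{1-(r_i-\widetilde r)^2/(3\widetilde s)^2\}_+^2$, and put
\[
\widetilde\tau^2(r)=\frac1n\sum_i\min\{(r_i-\mu)^2,(5\widetilde s)^2\}.
\]
The second is $\GCV(\lambda)=n^{-1}\sum_iW_ir_i^2/(1-\tr H/n)^2$, the subject of the conjecture of Kalogridis (2020).

\begin{prop}\label{prop:2}
Assume A3.
\begin{enumerate}
\item[(a)] For the LAD spline with errors uniform on $[-1,1]$, the minimizer of $\widetilde\tau^2(r_{-1},\ldots,r_{-n})$ satisfies the conclusion of Corollary~\ref{cor:2}(ii).
\item[(b)] For the Huber spline with Student errors on $\alpha<1/2$ degrees of freedom, and $\lambda_n^-\ge n^{-m/d}$, the minimizer $\hl$ of $\GCV$ satisfies $\hl/\lambda_n^+\to1$ in probability. Unless $f_0$ is a polynomial of degree less than $m$ on $\mathcal O$, its squared error is of order at least $(\lambda_n^+)^2$.
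\end{enumerate}
\end{prop}

Since $\lambda_n^+$ may tend to zero arbitrarily slowly, part (b) shows that the conjecture is false without a condition on the tails.

\section{Conclusion}

Convexity is not needed for the first-order theory of M-type thin-plate splines. The usual way of tuning them, on the other hand, is reliable only on one side of an explicit threshold, and replacing the IRLS weights by an estimate of $a$ removes the restriction.

Our results are asymptotic and assume identically distributed errors. They do not cover the boundary case $\Gamma=0$, or the scale $\widetilde\tau$ beyond Proposition~\ref{prop:2}(a). We also do not know whether the sets $B_\lambda$ can be taken empty for $\lambda<n^{-m/d}$.

\section*{Appendix: Proofs of the theoretical results}

We write $u_i=u(x_i)$, use $\lesssim$ for inequality up to a constant, and abbreviate ``with probability tending to one'' to w.h.p. All order symbols and w.h.p.\ statements are uniform in $\lambda\in\Lambda_n$ and in the cells defined below.

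For $h=2^{-j}$, the \emph{level} $h$ is the set of $\lambda\in[h^{2m},(2h)^{2m})$. Enlarging $\Lambda_n$ by bounded factors preserves \eqref{eq:range}, so in Lemmas~\ref{lem:lln}--\ref{lem:bad} we take it to be a union of levels. Put $N=h^{-d}$ and $\nu=n/N$. By \eqref{eq:range} and $\gamma<1$,
\begin{equation}\label{eq:scales}
\nu/\log n\to\infty,\qquad n\lambda=o(\nu),\qquad\sum_{\text{levels}}N^{-1}\to0 .
\end{equation}
At each level, partition $\mathcal O$ into the Voronoi \emph{cells} $C$ of a maximal $h$-separated subset. There are $\asymp N$ cells. Each lies in a ball $U_C$ of radius $h$, and these balls have bounded overlap. By the cone condition each cell contains a ball of radius $\gtrsim h$. We write $i\in C$ for $x_i\in C$. By A3, the number $n_C$ of such $i$ is $\asymp\nu$. Define
\[
J_C(u)=h^{2m-d}\int_{U_C}|\nabla^mu|^2,\qquad|u|_C^2=\sup_{U_C}u^2+J_C(u).
\]

We use two classical facts about the unit ball of $\R^d$, after rescaling. First, $u$ is within $O(J_C(u)^{1/2})$ of a polynomial of degree less than $m$, uniformly on $U_C$; this follows from the Poincar\'e and Sobolev inequalities. Second, $\{|u|_C\le1\}$ is equicontinuous and has $\delta$-entropy $O(\delta^{-d/m})$ in the supremum norm (Birman and Solomjak, 1967). The first fact and bounded overlap give
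\begin{equation}\label{eq:local}
|u|_C^2\lesssim N\int_Cu^2\,dP+J_C(u),\qquad\sum_C\nu J_C(u)\lesssim n\lambda I_m^2(u).
\end{equation}

\begin{lemma}\label{lem:lln}
(a) Let $\phi(e,t)$ be bounded and Lipschitz in $t$ on bounded sets of $t$, uniformly in $e$. For fixed $K$, uniformly over $|u|_C\le K$,
\[
\sum_{i\in C}\phi(\eps_i,u_i)=n\int_C\E\phi(\eps,u(x))\,dP(x)+o_P(\nu).
\]
(b) For bounded $\xi$, uniformly in $u$,
\[
\sum_{i\in C}\xi(\eps_i)u_i^2=n\,\E\xi(\eps)\int_Cu^2\,dP+o_P(\nu)|u|_C^2 .
\]
If $\E\xi(\eps)>0$ and $\eta>0$, then w.h.p.\ $\sum_{i\in C}\xi(\eps_i)u_i^2+\eta\nu J_C(u)\gtrsim\nu|u|_C^2$ for all $u$.
\end{lemma}

\begin{proof}
By the entropy bound it suffices to treat a net of $u$'s whose size does not depend on $n$ or $C$. Hoeffding's inequality and a union bound over the $O(n)$ cells of all levels replace the sum by its expectation, because $\nu/\log n\to\infty$. To replace the expectation by the integral, apply A3 to dyadic cubes of side $2^{-k}h$ with $k$ large and fixed. Equicontinuity handles the cubes inside the convex Voronoi region, and those that meet its boundary within $U_C$ have total volume $O(2^{-k}h^d)$. Part (b) follows from (a), homogeneity and \eqref{eq:local}.
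\end{proof}

Below, $B$ denotes a union of cells of one level, identified with its set of indices. Put
\[
\|u\|_B^2=\sum_{i\notin B}u_i^2+\frac{2n\lambda}aI_m^2(u),\qquad\|u\|=\|u\|_\emptyset .
\]
Lemma~\ref{lem:lln}(b) with $\xi=1$, which is then deterministic, gives
\begin{equation}\label{eq:norm}
\sum_{C\not\subset B}\nu|u|_C^2\lesssim\|u\|_B^2 .
\end{equation}
In particular $S_{ii}=\sup_uu_i^2/\|u\|^2\lesssim1/\nu$.

The next lemma is a version of the equivalent kernel approximation of Silverman (1984), proved by Dirichlet--Neumann bracketing. Put $\ell=(2\lambda)^{1/(2m)}$ and $\kappa(c)=\kappa_0c^{\gamma-1}$, with $\kappa(\infty)=0$.

\begin{lemma}\label{lem:lev}
Let $k_i$ be given by \eqref{eq:loo} for arbitrary weights $W_j\in[0,\infty]$, and let $c\in(0,\infty]$. Suppose that for each small $\delta>0$ there are bounded $\xi_\delta^\pm\ge0$ such that $\xi^-_\delta(\eps_j)\le W_j\le\xi^+_\delta(\eps_j)$ outside $o_P(N)$ cells, and that $\E\xi_\delta^\pm(\eps)\to c$ as $\delta\to0$. If $c=\infty$, only the lower bound is required. Then, for each $\eta>0$,
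\[
|n\ell^dk_i-\kappa(cp(x_i))|\le\eta
\]
for all but $o_P(n)$ indices. Moreover, \eqref{eq:weyl} holds.
\end{lemma}

\begin{proof}
By Fourier transformation, $\kappa(c)$ is the supremum of $\varphi(0)^2$ subject to $\int_{\R^d}(c\varphi^2+|\nabla^m\varphi|^2)\le1$. Define $\kappa_T^+(c)$ by restricting the integral to $|y|<T$, and $\kappa_T^-(c)$ by restricting $\varphi$ to be supported in $|y|\le T$. As $T\to\infty$, $\kappa_T^-\uparrow\kappa$ by density, and $\kappa_T^+\downarrow\kappa$ by weak compactness and lower semicontinuity. By Dini's theorem the convergence is locally uniform in $c\in(0,\infty)$.

Fix $T$ and $\delta$. For all but $o_P(n)$ indices $i$, the ball of radius $T\ell$ about $x_i$ lies in $\mathcal O$ and meets no exceptional cell. Let $E$ be the union of the cells that it meets. By Lemma~\ref{lem:lln}(b) and \eqref{eq:local}, the quadratic form in \eqref{eq:loo} is at least
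\[
\{1-o_P(1)\}\Big\{n\,\E\xi_\delta^-(\eps)\int_Ef^2\,dP+2n\lambda I_m^2(f)\Big\};
\]
omitting the term $j=i$ costs only $O(|f|_C^2)$ for the cell $C$ containing $x_i$. For $f$ supported in the ball, the reverse bound holds with $\xi_\delta^+$ and $1+o_P(1)$. The substitution $\varphi(y)=f(x_i+\ell y)$ now gives
\[
\kappa_T^-\big(p(x_i)\E\xi^+_\delta(\eps)\big)-o_P(1)\le n\ell^dk_i\le\kappa_T^+\big(p(x_i)\E\xi^-_\delta(\eps)\big)+o_P(1).
\]
Choosing $\delta$ small and then $T$ large proves the first claim.

For $W_j\equiv a$ we have $S_{ii}=ak_i/(1+ak_i)\lesssim1/\nu$, and summing over $i$ gives the formula for $\tr S$. Since the sites are distinct, $S_\lambda=(I+\lambda\Omega)^{-1}$ with $\Omega$ positive semidefinite. The convex functions $t\mapsto\tr S_{t\lambda}/\tr S_\lambda$ converge to $t^{-\gamma}$, so their derivatives at $t=1$ converge to $-\gamma$. These derivatives equal $-\tr(S-S^2)/\tr S$.
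\end{proof}

It follows that $N\lesssim nR\lesssim N+n\lambda$. Write $u^\circ=f^\circ_\lambda-f_0=\beta+\zeta$, where $f_0+\beta$ is the solution of \eqref{eq:ls} for $z=0$, and $\zeta$ is the fit to $z$. Let $\bar\beta$ be the value of $\beta$ at the left endpoint of the level.

\begin{lemma}\label{lem:lin}
We have $\|\beta\|^2\lesssim n\lambda$, $\max_C|\beta|_C\to0$, $\max_i|u_i^\circ|=o_P(1)$ and $\sum_i(u_i^\circ)^2=nR\{1+o_P(1)\}$. W.h.p., $\|\zeta\|^2\lesssim N$ and $\|u^\circ-\bar\beta\|^2\lesssim nR$. For bounded $\xi$ with $\E\xi(\eps)=0$,
\[
\sum_i\xi(\eps_i)u_i^\circ=\E\{\xi(\eps_1)z_1\}\tr S+o_P(nR).
\]
\end{lemma}

\begin{proof}
Comparing the noiseless fit with $f_0$ gives $\|\beta\|^2\le(2n\lambda/a)I_m^2(f_0)$. The bound on $|\beta|_C$ follows from \eqref{eq:norm} and \eqref{eq:scales}. A fitted function with values $y$ has squared norm $y^\top(I+\lambda\Omega)y$, so $\|\zeta\|^2=z^\top Sz$. Diagonalizing $\Omega$ shows that $R_b$ varies by a bounded factor within a level. It also shows that $\|\beta-\bar\beta\|^2\lesssim nR_b$, since for $\lambda'\asymp\lambda$ and $t\ge0$,
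\[
\frac{(\lambda-\lambda')^2t^2}{(1+\lambda t)(1+\lambda't)^2}\lesssim\Big(\frac{\lambda t}{1+\lambda t}\Big)^2 .
\]

With primes denoting derivatives in $\lambda$, we have $\lambda S'=-S(I-S)$ and $\lambda\beta'=S\beta$. Identify $\xi$ and $\beta$ with their vectors of values. Let $X(\lambda)$ be the centred version of $\xi^\top Sz$, $z^\top Sz$ or $z^\top S^2z$. Then $X$ and $\lambda X'$ have second moments $O(N)$. For $X=\xi^\top\beta$ and $X=z^\top S\beta$ the second moments are $O(nR)$. On each level,
\[
\sup X^2\lesssim\int\{X^2+(\lambda X')^2\}\,d\lambda/\lambda .
\]
So the probability that $\sup|X|$ exceeds $\eta N$, respectively $\eta nR$, is $O(\eta^{-2}N^{-1})$. We sum over levels using \eqref{eq:scales}.

It remains to bound $\max_i|\zeta_i|$. Each $\zeta_i$ is sub-Gaussian with variance proxy $\lesssim(S^2)_{ii}\lesssim1/\nu$. Take a union bound over $i$ and over a geometric grid of $\lambda$ with ratio $1+1/n$. Between grid points $\zeta_i$ changes by $O(n^{-1/2})$.
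\end{proof}

\begin{lemma}\label{lem:rem}
Let $g$ be Lipschitz, with $g'$ continuous outside a finite set and $\E g'(\eps)=0$. Put $G(t)=\E\{g(\eps-t)-g(\eps)\}$ and $D_i(t)=g(\eps_i-t)-g(\eps_i)+tg'(\eps_i)-G(t)$. Uniformly in $B$ and $u\in\mathcal H^m$,
\[
\sum_{i\notin B}D_i(u_i)=o_P(1)\big(nR+|B|+\|u-u^\circ\|_B^2\big),\qquad
\sum_{i\notin B}g'(\eps_i)u_i=O_P(N^{1/2})\|u\|_B .
\]
\end{lemma}

\begin{proof}
Put $V_\delta(e)=\sup_{|t|\le\delta}|g'(e-t)-g'(e)|$. This is bounded, and $V_\delta(\eps)\to0$ almost surely as $\delta\to0$. Let $T_C(v)=\sum_{i\in C}\{D_i(\bar\beta_i+v_i)-D_i(\bar\beta_i)\}$. On $\{|v|_C\le r\}$, the uncentred $i$th summand is Lipschitz in $v_i$ with constant $V_{\delta(r)}(\eps_i)$, where $\delta(r)=r+\max_i|\bar\beta_i|$. Symmetrize and apply Dudley's entropy bound conditionally on the errors (van der Vaart and Wellner, 1996, Sections 2.2--2.3). The entropy integral converges because $d/m<2$, so
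\[
\Big\|\sup_{|v|_C\le r}|T_C(v)|\Big\|_{L^8}\lesssim r\nu^{1/2}\,\|V_{\delta(r)}(\eps)\|_{L^8}.
\]
Define
\[
Z_C=\sum_{k\ge0}2^{-3k/2}\sup\{|T_C(v)|:|v|_C\le2^k\nu^{-1/2}\}.
\]
By dominated convergence, $\|Z_C\|_{L^8}\le e_n$ for a sequence $e_n\to0$. For every $v$, $|T_C(v)|\lesssim Z_C(1+\nu|v|_C^2)^{3/4}$. The $Z_C$ are independent within a level. Chebyshev's inequality and \eqref{eq:scales} thus give $\sum_CZ_C^4\lesssim Ne_n^4$ at all levels w.h.p. By H\"older's inequality and \eqref{eq:norm},
\[
\sum_{C\not\subset B}|T_C(v)|\lesssim e_nN^{1/4}(N+\|v\|_B^2)^{3/4}\le e_n(N+\|v\|_B^2).
\]
Take $v=u-\bar\beta$, for which $\|v\|_B^2\lesssim\|u-u^\circ\|_B^2+nR$ by Lemma~\ref{lem:lin}. The sum $\sum_{i=1}^nD_i(\bar\beta_i)$ has mean zero and variance $O(nR)$, so it is $o_P(nR)$ at all levels simultaneously. Its part over $B$ is $o(|B|)$. This proves the first claim.

The same maximal inequality shows that $Z_C'=\nu^{-1/2}\sup_{|u|_C\le1}|\sum_{i\in C}g'(\eps_i)u_i|$ has bounded moments. Hence $\sum_C(Z_C')^2\lesssim N$ w.h.p., and the second claim follows from the Cauchy--Schwarz inequality and \eqref{eq:norm}.
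\end{proof}

The next two lemmas replace convexity. The first says that little is gained by ignoring the observations in $B$. For $u=f-f_0$, put
\[
F_B(f)=\sum_{i\notin B}(u_i^2-2z_iu_i)+\frac{2n\lambda}aI_m^2(f).
\]

\begin{lemma}\label{lem:del}
Uniformly in $B$ and $f$, $\;F_B(f)\ge F_\emptyset(f_\lambda^\circ)+\frac12\|f-f^\circ_\lambda\|_B^2-o_P(1)|B|$.
\end{lemma}

\begin{proof}
Let $y_i=f_0(x_i)+z_i$ and $A=I-S$, so that the minimum of \eqref{eq:ls} is $y^\top Ay$. Deleting the observations in $B$ is the same as minimizing also over the $y_i$ with $i\in B$. Let $\Pi$ be the orthogonal projection onto the image of $\R^B$ under $A^{1/2}$, which has rank at most $|B|$. With $|\cdot|$ the Euclidean norm,
\[
\inf F_\emptyset-\inf F_B=|\Pi A^{1/2}y|^2-\sum_{i\in B}z_i^2 .
\]
For non-empty $B$ we have $|A^{1/2}(y-z)|^2\lesssim n\lambda=o(\nu)=o(|B|)$. The matrix $A^{1/2}\Pi A^{1/2}$ has norm at most one and trace at most $|B|$. By the Hanson--Wright inequality (Rudelson and Vershynin, 2013) and Hoeffding's inequality, for each $\eta>0$,
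\[
|\Pi A^{1/2}z|^2\le(\sigma^2+\eta)|B|\qquad\text{and}\qquad\sum_{i\in B}z_i^2\ge(\sigma^2-\eta)|B|
\]
outside an event of probability at most $3e^{-c_\eta|B|}$, with $c_\eta>0$. There are at most $n^j$ unions of $j$ cells, and each has $|B|\gtrsim j\nu$. As $\nu/\log n\to\infty$, we can take a union bound over all $B$ and over the grid of $\lambda$ with ratio $1+1/n$. Up to constants free of $\lambda$, both infima are minimal penalized sums of squares, of size $O(n)$. They therefore change by $O(1)$ between grid points. Consequently $\inf F_\emptyset-\inf F_B\le o_P(1)|B|$.

By Lemma~\ref{lem:lin}, $F_B(f^\circ_\lambda)=F_\emptyset(f^\circ_\lambda)+o_P(1)|B|$. So $F_B(f_\lambda^\circ)-\inf F_B\le o_P(1)|B|$. The result now follows from the identity
\[
F_B(f)+F_B(f_\lambda^\circ)=2F_B\Big(\frac{f+f^\circ_\lambda}2\Big)+\frac12\|f-f_\lambda^\circ\|_B^2 .\qedhere
\]
\end{proof}

Fix a small $\delta_0>0$. Call a cell \emph{bad} for $u$ if more than $\delta_0\nu$ of its indices have $|u_i|>\delta_0$. Put $\Phi_C(u)=\nu^{-1}\sum_{i\in C}\{\rho(\eps_i-u_i)-\rho(\eps_i)\}$.

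\begin{lemma}\label{lem:bad}
There is $c>0$ with the following property. For every $\eta>0$, w.h.p., $\Phi_C(u)+\eta J_C(u)\ge c$ for all $u$ and all cells $C$ that are bad for $u$.
\end{lemma}

\begin{proof}
Let $A=\sup_{U_C}|u|$. We first find $\vartheta,A_0,c_1'>0$ such that w.h.p.
\begin{equation}\label{eq:large}
\Phi_C(u)\ge c_1'\qquad\text{whenever }A\ge A_0\text{ and }J_C(u)\le\vartheta A^2 .
\end{equation}
For small $\vartheta$, the function $u/A$ is within $O(\vartheta^{1/2})$ of a polynomial whose supremum norm on $U_C$ lies in $[1/2,2]$. For such polynomials, the relative volume of the set where the absolute value is at most $3t$ tends to zero uniformly as $t\to0$. Apply Lemma~\ref{lem:lln}(a) to $u/A$ and a Lipschitz cut-off function. Given $\pi_1>0$, this yields $t,\vartheta>0$ such that at most $\pi_1n_C$ indices of $C$ have $|u_i|<tA$. Likewise, given $\pi_2>0$, there is $K$ such that at most $\pi_2n_C$ indices have $|\eps_i|>K$.

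Suppose that $\rho$ is bounded. As $A\to\infty$, $\rho(\eps_i-u_i)\to\sup\rho$ uniformly over the remaining indices. The average of $\rho(\eps_i)$ over $C$ is $\E\rho(\eps)+o_P(1)$, and $\sup\rho-\E\rho(\eps)=\lim_{|x|\to\infty}M(x)>0$. So \eqref{eq:large} holds for small $\pi_1,\pi_2$.

Suppose that $\rho$ is unbounded. Take $\pi_1=1/4$, which fixes $t$ and $\vartheta$, and take $\pi_2\le1/4$. For large $A$,
\[
\frac{\nu}{n_C}\Phi_C(u)\ge\frac12\inf_{|x|\ge tA/2}\rho(x)-\max_{|x|\le K}\rho(x)-\pi_2\,\omega(A).
\]
By A1 and the subadditivity of $\omega$, the infimum is $\gtrsim\omega(tA/2)\ge\omega(A)/\lceil2/t\rceil$. Since $\omega(A)\to\infty$, \eqref{eq:large} holds for small $\pi_2$.

Outside the case \eqref{eq:large} we have $A\le A_0+\{J_C(u)/\vartheta\}^{1/2}$. Since $\Phi_C(u)\gtrsim-A$, there is $K_\eta$ such that $\Phi_C(u)+\eta J_C(u)\ge1$ if $J_C(u)\ge K_\eta$. Otherwise $|u|_C$ is bounded. Lemma~\ref{lem:lln}(a) then gives, for a bad cell,
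\[
\Phi_C(u)=\nu^{-1}\sum_{i\in C}M(u_i)+o_P(1)\ge\delta_0\inf_{|x|\ge\delta_0}M(x)+o_P(1).
\]
None of the three lower bounds depends on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $u=\hf_\lambda-f_0$ and $\Delta=\hf_\lambda-f^\circ_\lambda$, and let $B$ be the union of the cells that are bad for $u$. Define $D_i$ as in Lemma~\ref{lem:rem} with $g=\rho$, and let $e(t)=M(t)-at^2/2$. With $\mathcal L(f)=(2/a)\{nL_\lambda(f)-\sum_i\rho(\eps_i)\}$, we have the identity
\begin{equation}\label{eq:id}
\mathcal L(\hf_\lambda)=F_B(\hf_\lambda)+\frac2a\sum_{i\notin B}\{D_i(u_i)+e(u_i)\}+\frac2a\sum_{C\subset B}\nu\Phi_C(u).
\end{equation}
The same identity for $f^\circ_\lambda$ and the empty set, with Lemmas~\ref{lem:lin} and~\ref{lem:rem}, gives $\mathcal L(f^\circ_\lambda)=F_\emptyset(f^\circ_\lambda)+o_P(nR)$.

Consider the terms $e(u_i)$. We have $|e(t)|\le\varpi(|t|)t^2$, with $\varpi$ bounded, non-decreasing and $\varpi(0+)=0$. Indices with $|u_i|\le2|u_i^\circ|$ contribute $o_P(nR)$. For the others, $|u_i|\le2|\Delta_i|$. In each cell outside $B$, at most $\delta_0\nu$ of them have $|u_i|>\delta_0$. By \eqref{eq:norm} they contribute $O(\varpi(\delta_0)+\delta_0)\|\Delta\|_B^2$. For small $\delta_0$, therefore,
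\[
\frac2a\sum_{i\notin B}|e(u_i)|\le\frac18\|\Delta\|_B^2+o_P(nR).
\]

For the last term of \eqref{eq:id}, write $u=\beta+\zeta+\Delta$. By Lemma~\ref{lem:lin} and \eqref{eq:local}, w.h.p.
\[
\sum_{C\subset B}\nu J_C(u)\lesssim o(1)|B|+N+\|\Delta\|_B^2 .
\]
Insert these bounds and Lemmas~\ref{lem:rem}--\ref{lem:bad} in $\mathcal L(\hf_\lambda)\le\mathcal L(f^\circ_\lambda)$. There are $c',K>0$, free of $\eta$, such that w.h.p.
\[
\Big(\frac38-K\eta-o_P(1)\Big)\|\Delta\|_B^2+\{c'-o_P(1)\}|B|\le K\eta N+o_P(nR).
\]
As $\eta$ is arbitrary and $N\lesssim nR$, this proves \eqref{eq:lin}.

Lemma~\ref{lem:lin} now gives $\sum_{i\notin B}u_i^2=nR\{1+o_P(1)\}$, and hence the lower bound on the error. If $\lambda\ge n^{-m/d}$, then $N\lesssim\nu$ and $nR\lesssim\nu$. So $|B|=o_P(\nu)$, which forces $B=\emptyset$.

Finally, w.h.p.\ every admissible function has a cell outside $B$. By \eqref{eq:lin} and \eqref{eq:norm}, the admissible functions then form a bounded set for the Hilbert norm $\|\cdot\|$, for each $n$ and $\lambda$. Since $L_\lambda$ is weakly lower semicontinuous, its infimum is attained.
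\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
We prove the conclusions whenever $R(\lambda)=O_P(\lambda_n^*)$ and $\lambda_n^*/\lambda=O_P(1)$. Theorem~\ref{thm:1} gives $\|u\|_n^2=O_P(\lambda_n^*)$. With Lemma~\ref{lem:lin} it also gives $I_m^2(u)=O_P(1+R/\lambda)=O_P(1)$. By \eqref{eq:norm} at the level of $\lambda_n^*$, $\int_{\mathcal O}u^2\lesssim\|u\|_n^2+\lambda_n^*I_m^2(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Here $a=\E\psi'(\eps)$, so $\xi(e)=\inf_{|t|\le2\delta}\psi'(e+t)$ has positive mean for small $\delta$. W.h.p., along any segment in the stated set with direction $v$, the second derivative of $nL_\lambda$ is at least $\sum_i\xi(\eps_i)v_i^2+2n\lambda I_m^2(v)$. This is $\gtrsim\|v\|^2$ by Lemma~\ref{lem:lln}(b) with small $\eta$ and \eqref{eq:local}. The set contains $f^\circ_\lambda$ by Lemma~\ref{lem:lin}. For $\lambda\ge n^{-m/d}$ it contains every global minimizer, because $\max_i\Delta_i^2\lesssim\|\Delta\|^2/\nu=o_P(1)$.
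\end{proof}

\begin{lemma}\label{lem:cv}
Assume A1--A4. Let $g$ be as in Lemma~\ref{lem:rem} and bounded, with $G(t)=b_gt^2/2+o(t^2)$. Uniformly in $\lambda$ and $|t|\le R^{1/2}$,
\[
\frac1n\sum_i\{g(r_{-i}-t)-g(\eps_i)\}=\frac{b_g}2(R+t^2)-(1-\theta)\,\E\{g'(\eps_1)z_1\}\frac{\tr S}n+o_P(R).
\]
For the weights $W_j\equiv\widehat a$, the same holds with $\theta=1$ and without A4.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{thm:1}. As $g$ is bounded, the indices in $B$ contribute $o_P(nR)$ to the sum. For the others, $r_i=\eps_i-u_i$ and
\[
g(r_i-t)-g(\eps_i)=-g'(\eps_i)(u_i+t)+G(u_i+t)+D_i(u_i+t).
\]
By Lemma~\ref{lem:rem} and \eqref{eq:lin}, the $D_i$ sum to $o_P(nR)$, and so do the $g'(\eps_i)\Delta_i$. Since $t\sum_ig'(\eps_i)=o_P(nR)$, Lemma~\ref{lem:lin} shows that the linear terms sum to $-\E\{g'(\eps_1)z_1\}\tr S+o_P(nR)$. The matrix $S$ is symmetric and reproduces constants, so $\sum_iu_i^\circ=\sum_iz_i=O_P(n^{1/2})$. Also $|G(u_i+t)-b_g(u_i+t)^2/2|\le o_P(1)(u_i^\circ+t)^2+O(\Delta_i^2)$. The $G$ terms therefore sum to $nb_g(R+t^2)/2+o_P(nR)$.

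It remains to pass from $r_i$ to $r_{-i}$. Put
\[
\xi_\delta^-(e)=\min\Big\{\delta^{-1},\inf_{|x|\le\delta}w(e+x)\Big\},\qquad\xi_\delta^+(e)=\sup_{|x|\le\delta}w(e+x).
\]
By A4, $\E\xi_\delta^-(\eps)\to\bar w>0$, and $\E\xi^+_\delta(\eps)\to\bar w$ if $w$ is bounded. Fix $\delta_1$ with $\E\xi^-_{\delta_1}(\eps)>0$, and take $\delta_0\le\delta_1$. For $i\in C\not\subset B$,
\[
\sum_{j\in C,\,j\ne i}W_jf(x_j)^2\ge\sum_{j\in C}\xi^-_{\delta_1}(\eps_j)f(x_j)^2-\delta_1^{-1}(\delta_0\nu+1)|f|_C^2 .
\]
If $\delta_0$ was chosen small enough, Lemma~\ref{lem:lln}(b) and \eqref{eq:local} yield, w.h.p.,
\begin{equation}\label{eq:kb}
k_i\lesssim1/\nu\qquad(i\notin B).
\end{equation}
By \eqref{eq:norm}, the number of cells in which $\max|u_i|>\delta$ is $\lesssim(|B|+\delta^{-2}\|u\|_B^2)/\nu=o_P(N)$. So Lemma~\ref{lem:lev} applies with $c=\bar w$.

Now $g(r_{-i}-t)-g(r_i-t)=k_i\{g'(\eps_i)\psi(\eps_i)+e_i\}$ for $i\notin B$, with $e_i$ bounded. When $|u_i|\le\delta$, $|e_i|$ is at most a constant times the sum of the oscillations of $g'$ and $\psi$ on $[\eps_i-2\delta,\eps_i+2\delta]$, unless this interval contains a point where $\psi$ is undefined. Letting $\delta\to0$ shows that $\sum_{i\notin B}|e_i|=o_P(n)$. By \eqref{eq:kb}, Lemma~\ref{lem:lev} and the law of large numbers, these differences sum to
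\[
\ell^{-d}\,\E\{g'(\eps)\psi(\eps)\}\int\kappa(\bar wp)\,dP+o_P(N)=\theta\,\E\{g'(\eps_1)z_1\}\tr S+o_P(N).
\]
For $W_j\equiv\widehat a$, the bound \eqref{eq:kb} is immediate and Lemma~\ref{lem:lev} applies with $\xi^\pm_\delta=a\pm\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $T_j(s;r)=n^{-1}\sum_i\rho_j(r_i/s)$ and $d_j(s)=T_j(s;r_-)-T_j(s;\eps)$, where $r_-$ and $\eps$ here denote vectors. By \eqref{eq:lin} and \eqref{eq:kb}, uniformly for $s$ near $s_0$,
\[
|d_j(s)|+|d_j'(s)|\lesssim\frac1n\sum_i\min(1,|r_{-i}-\eps_i|)=O_P(R^{1/2}).
\]
Lemma~\ref{lem:cv} gives $d_j(s_0)=O_P(R)$. Since $nR\to\infty$, it follows that
\[
d_j(s)=d_j(s_0)+o_P(R)\qquad\text{whenever }s-s_0=O_P(n^{-1/2}+R).
\]
As $s\to s_0$, the derivatives in $s$ of $T_1(s;\eps)$ and $T_1(s;r_-)$ converge in probability to $-\E\{\eps g_1'(\eps)\}/s_0<0$. Both functions are monotone in $s$. Hence $s(\eps)=s_0+O_P(n^{-1/2})$ and
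\[
s(r_-)-s(\eps)=\frac{s_0\,d_1(s_0)}{\E\{\eps g_1'(\eps)\}}+o_P(R).
\]
The derivative of $s^2T_2(s;\eps)$ converges to $s_0\E\{2g_2(\eps)-\eps g_2'(\eps)\}$. Therefore
\[
\tau^2(r_-)-\tau^2(\eps)=\frac{s_0^2}n\sum_i\{\chi(r_{-i})-\chi(\eps_i)\}+o_P(R).
\]
Apply Lemma~\ref{lem:cv} with $g=\chi$ and $t=0$, and substitute $\tr S/n\sim R_v/\{\sigma^2(1-\gamma)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2} and Theorem~\ref{thm:3}]
If $\Gamma>0$, then $R_b+\Gamma R_v$ lies between $\min(1,\Gamma)R$ and $\max(1,\Gamma)R$. Thus
\[
R(\hl)\le\{\max(\Gamma,\Gamma^{-1})+o_P(1)\}\inf_{\Lambda_n}R=O_P(\lambda_n^*).
\]
By \eqref{eq:weyl}, $\lambda_n^*/\hl=O_P(1)$, and in particular $\hl\ge n^{-m/d}$ w.h.p. Theorem~\ref{thm:1} shows that the error at $\hl$ is $\{1+o_P(1)\}R(\hl)$, and that the error at every $\lambda$ is at least $\{1-o_P(1)\}R(\lambda)$. With the proof of Corollary~\ref{cor:1}, this gives (i). Theorem~\ref{thm:3} is the case $\theta=\Gamma=1$.

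If $\Gamma<0$, the expression in braces in Theorem~\ref{thm:2} is at least $\{\Gamma-o_P(1)\}R_v(\lambda)$. At $\lambda_n^-$ we have $R_b=o(R_v)$, so there it equals $\{\Gamma+o_P(1)\}R_v(\lambda_n^-)$. Hence $R_v(\hl)\ge\{1-o_P(1)\}R_v(\lambda_n^-)$. Part (ii) follows from \eqref{eq:weyl} and Theorem~\ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
(a) Here $a=\sigma^2=1$ and $\theta=0$. By \eqref{eq:lin} and \eqref{eq:kb}, for each $\delta>0$ all but $o_P(nR)$ indices satisfy $|r_{-i}-\eps_i|\le\delta$. In particular $\widetilde s\to1/2$ in probability. Lemma~\ref{lem:cv} with $g(x)=\min(|x|,2)$ gives, for $|t|\le R^{1/2}$,
\[
\sum_{i:\,|r_{-i}|\le3/2}(|r_{-i}-t|-|r_{-i}|)=nt^2/2+o_P(nR).
\]
The left side is convex in $t$. So for each $\eta\in(0,1)$ its slopes at $\pm\eta R^{1/2}$ have signs $\pm$ and size $\gtrsim\eta nR^{1/2}$. This exceeds the number of omitted indices, so the median satisfies $\widetilde r=o_P(R^{1/2})$.

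Let $\varphi(x)=x(1-x^2/9)_+^2$, which is odd and has a Lipschitz derivative. Then $\mu-\widetilde r$ is an $O_P(1)$ multiple of
\[
\frac1n\sum_i\varphi\Big(\frac{r_{-i}-\widetilde r}{\widetilde s}\Big)=\frac1n\sum_i\varphi\Big(\frac{\eps_i}{\widetilde s}\Big)-\frac2n\sum_i\varphi'(2\eps_i)u_i^\circ+o_P(R^{1/2}).
\]
The first term on the right is $O_P(n^{-1/2})$ by symmetry, uniformly for $\widetilde s$ near $1/2$. The second is $O_P(n^{-1/2}+R)$, by Lemma~\ref{lem:lin} and $\sum_iu_i^\circ=\sum_iz_i$. Hence $\mu=o_P(R^{1/2})$. For $g(x)=\min(x^2,4)$, Lemma~\ref{lem:cv} now yields
\[
\widetilde\tau^2(r_-)=\frac1n\sum_ig(r_{-i}-\mu)+o_P(R)=\frac1n\sum_i\eps_i^2+R_b-\frac{\gamma}{1-\gamma}R_v+o_P(R).
\]
The coefficient of $R_v$ is negative, and we conclude as for Corollary~\ref{cor:2}(ii).

(b) Here $B=\emptyset$ w.h.p. Since $x\psi(x)$ is Lipschitz, the numerator of $\GCV$ is $A_n+o_P(1)$, where $A_n=n^{-1}\sum_i\eps_i\psi(\eps_i)$. For $\alpha<1/2$ we have $\max_i|\eps_i|/n^2\to\infty$ in probability, and so $A_n/n\to\infty$. As in Lemma~\ref{lem:cv},
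\[
\tr H=\{1+o_P(1)\}\sum_iW_ik_i=\{1+o_P(1)\}(\bar w/a)^\gamma\tr S .
\]
Thus $\GCV(\lambda)-A_n=\{2+o_P(1)\}(\bar w/a)^\gamma A_n\tr S/n$, and \eqref{eq:weyl} gives $\hl/\lambda_n^+\to1$.

Testing the normal equations of the noiseless fit against $f_0+\beta$ gives $\lambda I_m^2(f_0+\beta)\lesssim R_b^{1/2}$. Now $\beta\to0$ uniformly on $\mathcal O$. So $I_m(f_0+\beta)$ stays away from zero unless $f_0$ is a polynomial of degree less than $m$ on $\mathcal O$. Hence $R_b(\lambda)\gtrsim\lambda^2$, and Theorem~\ref{thm:1} completes the proof.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Birman, M.\,\v S., Solomjak, M.\,Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.} 73.

Cantoni, E., Ronchetti, E. (2001). Resistant selection of the smoothing parameter for smoothing splines. \emph{Stat. Comput.} 11, 141--146.

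Cox, D.\,D. (1983). Asymptotics for M-type smoothing splines. \emph{Ann. Statist.} 11, 530--551.

Cunningham, J.\,K., Eubank, R.\,L., Hsing, T. (1991). M-type smoothing splines with auxiliary scale estimation. \emph{Comput. Statist. Data Anal.} 11.

Kalogridis, I. (2020). Asymptotics for M-type smoothing splines with non-smooth objective functions. arXiv:2002.04898.

Kalogridis, I. (2022). Robust thin-plate splines for multivariate spatial smoothing. arXiv:2207.13931.

Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: consistency and rates of convergence. arXiv:2606.22993.

Kalogridis, I., Nagy, S. (2023). Robust functional regression with discretely sampled predictors. arXiv:2311.13291.

Kalogridis, I., Nagy, S., Cavazzutti, M. (2026). Robust multidimensional location estimation from discretely sampled functional data. arXiv:2611.36467.

Kalogridis, I., Van Aelst, S. (2020). Robust penalized spline estimation with difference penalties. arXiv:2012.13295.

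Leung, D.\,H.-Y. (2005). Cross-validation in nonparametric regression with outliers. \emph{Ann. Statist.} 33.

Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. \emph{Ann. Statist.} 14.

Loh, P.-L. (2017). Statistical consistency and asymptotic normality for high-dimensional robust M-estimators. \emph{Ann. Statist.} 45.

Maronna, R.\,A. (2011). Robust ridge regression for high-dimensional data. \emph{Technometrics} 53.

Maronna, R.\,A., Zamar, R.\,H. (2002). Robust estimates of location and dispersion for high-dimensional datasets. \emph{Technometrics} 44.

Oh, H.-S., Nychka, D.\,W., Lee, T.\,C.\,M. (2007). The role of pseudo data for robust smoothing with application to wavelet regression. \emph{Biometrika} 94.

Rahnama Rad, K., Maleki, A. (2020). A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation. \emph{J. R. Stat. Soc. B} 82.

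Rudelson, M., Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.

Silverman, B.\,W. (1984). Spline smoothing: the equivalent variable kernel method. \emph{Ann. Statist.} 12.

Stone, C.\,J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10.

van de Geer, S. (2002). M-estimation using penalties or sieves. \emph{J. Statist. Plann. Inference} 108.

van der Vaart, A.\,W., Wellner, J.\,A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Yohai, V.\,J., Zamar, R.\,H. (1988). High breakdown-point estimates of regression by means of the minimization of an efficient scale. \emph{J. Amer. Statist. Assoc.} 83.

Yuan, M. (2006). GACV for quantile smoothing splines. \emph{Comput. Statist. Data Anal.} 50.
\par}

\end{document}
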